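\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\pd}{\partial}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\rg}{rg}

\title[Co-dimension one stable blowup in all supercritical dimensions]{Co-dimension one stable blowup for the cubic wave equation without symmetry in all supercritical dimensions}
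\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing cubic wave equation in dimensions $d\geq 5$. In each of these dimensions, Glogi\'c and Sch\"orkhuber found a nontrivial self-similar blowup solution in closed form. They proved its co-dimension one stability for $d=7$ and predicted the same for all $d\geq 5$. We confirm this prediction without symmetry assumptions. Apart from the symmetry modes there is exactly one unstable mode, and the nearby data that converge exponentially to the blowup profile form a $C^1$ hypersurface. The proof adapts the quasi-solution method with two parameters to a problem whose unstable eigenvalue is not explicit. It needs no computer assistance.
\end{abstract}

\maketitle

\section{Introduction}
\noindent This paper is about the focusing cubic wave equation
\begin{align}\label{nlw}
    (\pd_t^2-\Delta_x)u(t,x)=u(t,x)^3
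\end{align}
for a real-valued function $u$ on a region of $\R^{1,d}$. The associated energy is
\begin{align*}
    E[u](t)=\int_{\R^d}\Big(\frac12|\pd_t u(t,x)|^2+\frac12|\nabla_x u(t,x)|^2-\frac14u(t,x)^4\Big)dx.
\end{align*}
The rescaling $u_a(t,x):=a^{-1}u(t/a,x/a)$ maps solutions to solutions and $E[u_a](t)=a^{d-4}E[u](t/a)$. Thus the supercritical dimensions are $d\geq5$, and we work in this range throughout. With
\begin{align*}
    b:=\frac{d-4}{3}\geq\frac13,\qquad B:=b+1,
\end{align*}
Eq.~\eqref{nlw} has the self-similar solution
\begin{align*}
    u_*(t,x)=\frac{1}{1-t}\,U\Big(\frac{x}{1-t}\Big),\qquad U(\xi):=\frac{2\sqrt{2bB}}{b+|\xi|^2},
\end{align*}
which starts from smooth data and blows up at $(t,x)=(1,0)$. It was discovered by Glogi\'c and Sch\"orkhuber \cite{GloSch21}.

Radial simulations \cite{GloMalSch20} place $u_*$ at the threshold between blowup and dispersion. This suggests that $u_*$ has precisely one unstable direction that is not caused by a symmetry. For $d=7$ this was proved in \cite{GloSch21}, for general perturbations. In that dimension a conformal symmetry produces the unstable mode in closed form, and the proof depends on this formula. The same paper states the expectation that co-dimension one stability holds for all $d\geq5$. It also reports numerical evidence that the unstable eigenvalue is real and tends to $2$ as $d\to\infty$. We prove these statements. Theorem \ref{mode thm} determines all unstable modes and Theorem \ref{nonlinear thm} is the resulting nonlinear statement.

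The spectral problem is not self-adjoint and involves two unbounded parameters, the dimension $d$ and the angular degree $\ell$. Moreover, the unstable eigenvalue is unknown, so it cannot be removed by a supersymmetric factorization and has to be counted. We proceed as follows.
\begin{itemize}
\item We follow the scheme that Donninger and Moscatelli \cite{DonMos26a} used for wave maps. Spherical harmonics lead to Heun equations indexed by $(d,\ell)$, and eigenvalues are detected by the limit of the ratios of consecutive Taylor coefficients. In \cite{DonMos26a}, both parameters are handled at once by comparing these ratios with the middle coefficient of the recurrence, up to a correction that is independent of the spectral parameter. We renormalize our recurrence so that the spectral parameter appears \emph{only} in that coefficient.
\item The renormalized recurrence propagates half-planes. A single real quasi-solution then excludes unstable modes for all $d\geq5$ and $\ell\geq2$.
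\item For $\ell=0,1$ we show that the renormalized ratios preserve the sign of the imaginary part in the right half-plane. The coefficients have poles with residues of the wrong sign, but in the first steps these are outweighed by poles that the recurrence itself creates. Hence the unstable eigenvalues are real and simple, and we count them by interlacing.
\end{itemize}

\subsection{Related results}
We only discuss work on blowup for supercritical power nonlinearities and on the spectral method that we use.

The spatially homogeneous blowup solution is well understood. Its stability without symmetry was shown in \cite{DonSch16} for supercritical powers in three dimensions, in \cite{ChaDon19} for Eq.~\eqref{nlw} in some odd dimensions, and in \cite{Ost24} in all dimensions. Families of nontrivial profiles were constructed in \cite{BizMaiWas07,DaiDuy21}, and blowup that is not self-similar occurs in high dimensions \cite{Col18}.

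The closest results to ours are \cite{GloSch21} and its counterpart \cite{CsoGloSch24} for the quadratic wave equation in $d=9$, see also \cite{CheDonGloMcNSch22}. Each of them treats a dimension in which the unstable mode is explicit. For $d=7$, the classification of modes in Theorem \ref{mode thm} is due to \cite{GloSch21}, and the nonlinear theorem there requires less regularity than ours. In \cite{CsoGloSch24} it is asked whether the construction yields a proper co-dimension one manifold of physical initial data. Theorem \ref{nonlinear thm} provides one for Eq.~\eqref{nlw}. The recent paper \cite{SanSchWal26} studies the same profile for radial perturbations in $d=6$, but in the time direction in which the solution is global.

Continued fractions were applied to mode stability numerically in \cite{Biz05}. The quasi-solution method was developed in \cite{CosDonGloHua16,CosDonGlo17}, refined in \cite{GloSch21}, and extended to two parameters in \cite{DonMos26a}. These works confine the ratios to discs. The use of half-planes and Herglotz functions instead is borrowed from the classical theory of $J$-fractions \cite{Wal48}. The idea of uncovering hidden positivity by redistributing the factors of a three-term recurrence also appears in black hole perturbation theory \cite{CasTei22}. Our passage to nonlinear stability is a variant of the semigroup approach of \cite{DonSch16,GloSch21,Ost24,DonMos26b}.

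\subsection{Similarity coordinates}
We write $\B^d_R$ for the open ball of radius $R$ about the origin, $\B^d:=\B^d_1$, and
\begin{align*}
    \mc C_{T,X}:=\{(t,x):0\leq t<T,\ |x-X|\leq T-t\},\qquad \Hb:=\{\lambda\in\C:\Real\lambda\geq0\}.
\end{align*}
The coordinates $\tau=-\log(1-t)$ and $\xi=x/(1-t)$ identify $\mc C_{1,0}$ with $[0,\infty)\times\overline{\B^d}$. For $v(\tau,\xi)=e^{-\tau}u(1-e^{-\tau},e^{-\tau}\xi)$ and $\Lambda:=\xi\cdot\nabla_\xi$, Eq.~\eqref{nlw} reads
\begin{align}\label{nlw sim}
    (\pd_\tau+\Lambda+1)(\pd_\tau+\Lambda+2)v-\Delta v=v^3,
\end{align}
and $u_*$ becomes the static solution $U$.

\section{Mode stability}
\subsection{Linearization around the solution}
Linearizing Eq.~\eqref{nlw sim} at $U$ replaces $v^3$ by $3U^2v$. A function $e^{\lambda\tau}f(\xi)$ solves the linearized equation if and only if
\begin{align}\label{mode eq}
    \mc T(\lambda)f:=(\lambda+\Lambda+1)(\lambda+\Lambda+2)f-\Delta f-\frac{24bB}{(b+|\xi|^2)^2}f=0.
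\end{align}
Equivalently, $(1-t)^{-1-\lambda}f(\frac{x}{1-t})$ is annihilated by $\pd_t^2-\Delta_x-3u_*^2$.

\subsection{Mode solutions}
Differentiating the symmetry orbit of $u_*$ gives $2d+1$ solutions of Eq.~\eqref{mode eq}, the \emph{symmetry modes}. Here $j$ runs from $1$ to $d$.
\begin{itemize}
    \item \textbf{Time translation:} $\lambda=1$ and $f(\xi)=(b-|\xi|^2)(b+|\xi|^2)^{-2}$.
    \item \textbf{Space translations:} $\lambda=1$ and $f(\xi)=\xi_j(b+|\xi|^2)^{-2}$.
    \item \textbf{Lorentz boosts:} $\lambda=0$ and $f(\xi)=\xi_j(b+2-|\xi|^2)(b+|\xi|^2)^{-2}$.
\end{itemize}

\begin{defin}
A \emph{mode} at $\lambda$ is a nonzero $f\in C^\infty(\overline{\B^d})$ with $\mc T(\lambda)f=0$. It is \emph{degenerate} if there is an $\tilde f\in C^\infty(\overline{\B^d})$ with $\mc T(\lambda)\tilde f+\mc T'(\lambda)f=0$.
\end{defin}

Our main result is the following.

\begin{thm}\label{mode thm}
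Let $d\geq5$. There are a number $\lambda_*$ with
\begin{align*}
    2<\lambda_*\leq2+\frac{12}{d-4}
\end{align*}
and a positive radial function $f_*\in C^\infty(\R^d)$ such that the only $\lambda\in\Hb$ which admit a mode are $0$, $1$, and $\lambda_*$. The modes at $0$ and $1$ are linear combinations of the symmetry modes, and the modes at $\lambda_*$ are the nonzero multiples of $f_*$. None of these modes is degenerate.
\end{thm}

\subsection{Decoupling and Heun form}
Let $\Y_\ell$ be the space of harmonic polynomials that are homogeneous of degree $\ell$. For $Y\in\Y_\ell$ we make the ansatz
\begin{align}\label{ansatz}
    f(\xi)=Y(\xi)(b+|\xi|^2)^{-\frac{\lambda+\ell+2}{2}}g(y),\qquad y=\frac{|\xi|^2}{b+|\xi|^2}.
\end{align}
The closed unit ball corresponds to $y\in[0,1/B]$ and $\R^d$ corresponds to $y\in[0,1)$. From now on, the index $k$ runs through $\ell,\ell+2,\ell+4,\dots$, and
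\begin{align*}
    \zeta_k:=\lambda+k+2,\qquad \alpha_k:=(k-\ell)(k+\ell+d-2),\qquad \beta_k:=\zeta_k\big(b(\zeta_k+2)+2k+4\big)-24B.
\end{align*}

To find the equation for $g$, set $s=1-t$ and $Q=bs^2+|x|^2$. In physical variables, the monomial $g=y^{(k-\ell)/2}$ corresponds to $\varphi_k=sY(x)|x|^{k-\ell}Q^{-\zeta_k/2}$. We have $y=|x|^2/Q$, $3Qu_*^2=24B(1-y)$, and
\begin{align*}
    Q\,\pd_t^2\varphi_k&=\big[b\zeta_k(\zeta_k+2)(1-y)-3b\zeta_k\big]\varphi_k,\\
    Q\,\Delta_x\varphi_k&=\big[\alpha_ky^{-1}-\zeta_k(2k+d)+\zeta_k(\zeta_k+2)y\big]\varphi_k.
\end{align*}
Since $d=3b+4$, this gives
\begin{align}\label{monomials}
    Q(\pd_t^2-\Delta_x-3u_*^2)\varphi_k=\big[-\alpha_ky^{-1}+\beta_k-B(\zeta_k-4)(\zeta_k+6)y\big]\varphi_k.
\end{align}
A differential operator in $y$ is determined by its action on monomials. Hence \eqref{ansatz} solves Eq.~\eqref{mode eq} if and only if $g$ solves the Heun equation
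\begin{align}\label{heun}
    g''+\Big(\frac{2\ell+d}{2y}+\frac{3}{2(y-1)}+\frac{2\lambda+5-d}{2(y-1/B)}\Big)g'+\frac{B(\zeta_\ell-4)(\zeta_\ell+6)y-\beta_\ell}{4y(y-1)(By-1)}\,g=0.
\end{align}
Its indices at $y=0$ are $0$ and $1-\ell-\frac d2$. Let $g_\lambda$ be the solution that is analytic at $0$ with $g_\lambda(0)=1$. It is holomorphic in $(\lambda,y)$ for $|y|<1/B$.

\begin{defin}
We call $\lambda$ an \emph{eigenvalue of degree $\ell$} if the Taylor series of $g_\lambda$ at $0$ has radius of convergence at least $1$. Such an eigenvalue is \emph{simple} if the Taylor series of $\pd_\lambda g_\lambda$ has radius of convergence less than $1$.
\end{defin}

\begin{lem}\label{reduction}
Let $f$ be a mode at $\lambda$ whose component along some $Y\in\Y_\ell$ is nonzero. Then $\lambda$ is an eigenvalue of degree $\ell$ and this component is a multiple of \eqref{ansatz} with $g=g_\lambda$. If $f$ is degenerate, then $\lambda$ is not simple.
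\end{lem}
\begin{proof}
Denote \eqref{ansatz} with $g=g_\lambda$ by $f_\lambda$. The projection onto $Y$ on each sphere $|\xi|=\rho$ commutes with $\mc T(\lambda)$ and $\mc T'(\lambda)$, and it yields coefficients that are smooth in $\rho\in[0,1]$. The second solution of Eq.~\eqref{heun} makes \eqref{ansatz} unbounded at the origin. So the component of $f$ is $cf_\lambda$ with $c\neq0$, and $g_\lambda$ is smooth up to $y=1/B$. If $f$ is degenerate, the component of $\tilde f$ differs from $c\,\pd_\lambda f_\lambda$ by a solution of Eq.~\eqref{mode eq} that is bounded at the origin, that is, by a multiple of $f_\lambda$. In this case $\pd_\lambda g_\lambda$ is smooth up to $1/B$ as well.

The pair $(g_\lambda,\pd_\lambda g_\lambda)$ solves a linear system with a regular singular point at $1/B$. Both functions are therefore finite sums of terms $(1/B-y)^\gamma\log^j(1/B-y)\,h(y)$ with $h$ analytic at $1/B$, see \cite[Chapter 4]{Tes12}. Such a sum is smooth up to $1/B$ only if it is analytic there. As there is no other singular point in $0<|y|<1$, the function is then holomorphic in the unit disc.
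\end{proof}

Conversely, if $\lambda$ is an eigenvalue of degree $\ell$, then \eqref{ansatz} with $g=g_\lambda$ solves Eq.~\eqref{mode eq} and is smooth on all of $\R^d$.

\subsection{Recurrence relation}
Write $g_\lambda(y)=\sum_ka_k(\lambda)y^{(k-\ell)/2}$. By \eqref{monomials},
\begin{align}\label{a rec}
    \alpha_{k+2}a_{k+2}=\beta_ka_k-B(\zeta_k-6)(\zeta_k+4)a_{k-2},\qquad a_{\ell-2}=0,\quad a_\ell=1.
\end{align}
Each $a_k$ is a real polynomial in $\lambda$ of degree $k-\ell$. The rational functions $r_k:=\alpha_{k+2}a_{k+2}/a_k$ satisfy
\begin{align}\label{r rec}
    r_\ell=\beta_\ell,\qquad r_k=\beta_k-\frac{B\alpha_k(\zeta_k-6)(\zeta_k+4)}{r_{k-2}}.
\end{align}
We now remove $\lambda$ from the numerator. The function
\begin{align*}
    \mu(\zeta):=\frac{\zeta(\zeta^2-16)}{\zeta^2-4}
\end{align*}
satisfies
\begin{align*}
    \mu(\zeta)\mu(\zeta-2)=(\zeta-6)(\zeta+4),\qquad \frac1{\mu(\zeta)}=\frac{3}{8(\zeta-4)}+\frac1{4\zeta}+\frac{3}{8(\zeta+4)}.
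\end{align*}
Thus $R_k:=r_k/\mu(\zeta_k)$ and $F_k:=\beta_k/\mu(\zeta_k)$ obey
\begin{align}\label{R rec}
    R_\ell=F_\ell,\qquad R_k=F_k-\frac{B\alpha_k}{R_{k-2}},
\end{align}
where
\begin{align}\label{F}
    F_k(\lambda)=b(\lambda+k+4)+2k+4+\frac{3(k-1)}{\lambda+k-2}-\frac{6B}{\lambda+k+2}-\frac{3(k+2b+5)}{\lambda+k+6}.
\end{align}
These are identities between rational functions. Note that $F_k$ is affine in $b$ and does not depend on $\ell$, while $\alpha_k=k(k+d-2)-\ell(\ell+d-2)$ decreases in $\ell$.

\begin{lem}\label{dichotomy}
Let $\Real\lambda>-1$ and $(\ell,\lambda)\neq(1,1)$. Then $a_{k+2}(\lambda)/a_k(\lambda)$ and $R_k(\lambda)/k$ are finite for large $k$. Both tend to $1$ if $\lambda$ is an eigenvalue of degree $\ell$, and to $B$ otherwise.
\end{lem}
\begin{proof}
The limiting characteristic polynomial of \eqref{a rec} is $z^2-(b+2)z+B=(z-1)(z-B)$, and $\alpha_{k+2}/(k\mu(\zeta_k))\to1$. By Theorem \ref{poincare} and the ratio test, it remains to show that the sequence $a_k(\lambda)$ does not terminate.

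Suppose that $a_{K-2}(\lambda)\neq0$ and $a_k(\lambda)=0$ for all $k\geq K$. Then \eqref{a rec} forces $\zeta_K=6$, so $\lambda=4-K$ and $K\leq4$. If $K=\ell+2$, then $0=\alpha_Ka_K=\beta_\ell=8(\ell-1)$, which is the excluded case. Otherwise $\ell=0$, $K=4$, and $\lambda=0$. But then \eqref{r rec} gives $r_0=-16B$ and $r_2=-6b$, so $a_4\neq0$.
\end{proof}

We will repeatedly use the following consequence of $B>1$ and $\alpha_k/k^2\to1$.
\begin{equation}\label{growth}
\begin{gathered}
    \text{If }\delta_k>0\text{ and }\delta_k\geq\frac{B\alpha_k}{p_k}\,\delta_{k-2}\text{ for large }k,\text{ where }\frac{p_k}{k^2}\to1,\\
    \text{then }\delta_k\text{ grows exponentially.}
\end{gathered}
\end{equation}

\subsection{Quasi-solutions}
Our quasi-solutions are real sequences that satisfy \eqref{R rec} up to an error of one sign.

\begin{lem}\label{quasi}
Let $\lambda\in\C$ and let $(\Rt_k)_{k\geq k_0}$ be positive numbers with $\Rt_k/k\to1$. Assume that $R_{k_0}(\lambda)$ and $F_k(\lambda)$, $k>k_0$, are finite, that $\Real R_{k_0}(\lambda)>\Rt_{k_0}$, and that
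\begin{align}\label{quasi ineq}
    \Real F_k(\lambda)\geq\Rt_k+\frac{B\alpha_k}{\Rt_{k-2}}\qquad\text{for all }k>k_0.
\end{align}
Then $\Real R_k(\lambda)>\Rt_k$ for all $k\geq k_0$, and $R_k(\lambda)/k$ does not tend to $1$.
\end{lem}
\begin{proof}
Put $\delta_k=\Real R_k(\lambda)-\Rt_k$. We have $\Real(1/z)\leq1/\Real z$ for $\Real z>0$. So if $\delta_{k-2}>0$, then
\begin{align*}
    \delta_k\geq\frac{B\alpha_k}{\Rt_{k-2}}-\frac{B\alpha_k}{\Real R_{k-2}(\lambda)}=\frac{B\alpha_k}{\Rt_{k-2}\Real R_{k-2}(\lambda)}\,\delta_{k-2}>0.
\end{align*}
If $R_k(\lambda)/k\to1$, then $\delta_k=o(k)$, which contradicts \eqref{growth}.
\end{proof}

For all $d\geq5$ and $\ell\geq2$ we use the sequence
\begin{align}\label{Rt}
    \Rt_k:=(k+d+2)\frac{k+4}{k+7}=k+4+\eta\Big(3-\frac9{k+7}\Big),\qquad \eta:=b-\frac13\geq0.
\end{align}
Accordingly, we split $F_k=E_k+\eta G_k$, where
\begin{gather*}
    E_k=\frac{\lambda+7k+16}{3}+W_k,\qquad W_k=\frac{3(k-1)}{\lambda+k-2}-\frac{8}{\lambda+k+2}-\frac{3k+17}{\lambda+k+6},\\
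    G_k=\lambda+k+4-\frac6{\lambda+k+2}-\frac6{\lambda+k+6}.
\end{gather*}
For $p>0$ and $\lambda\in\Hb$ we have $0\leq\Real\frac1{\lambda+p}\leq\frac1p$. In particular,
\begin{align}\label{G bound}
    \Real G_k\geq k+4-\frac6{k+2}-\frac6{k+6}\qquad\text{on }\Hb.
\end{align}

\begin{lem}\label{step}
Let $\ell\geq2$. The sequence \eqref{Rt} satisfies the inequality in \eqref{quasi ineq} for all $k\geq5$ and $\lambda\in\Hb$.
\end{lem}
\begin{proof}
Since $\alpha_k\leq(k-2)(k+d)$, we have $\alpha_k/\Rt_{k-2}\leq k+1-\frac{12}{k+2}$. With $B=\frac43+\eta$ we obtain
\begin{align*}
    \Rt_k+\frac{B\alpha_k}{\Rt_{k-2}}\leq\frac{7k+16}{3}-\frac{16}{k+2}+\eta\Big(k+4-\frac{12}{k+2}\Big).
\end{align*}
By \eqref{G bound} it suffices to prove $\Real W_k\geq-\frac{16}{k+2}$, and by Lemma \ref{min principle} we may assume that $\lambda$ is imaginary. With $\sigma=|\lambda|^2$,
\begin{align*}
    \Real W_k=\frac{3(k-1)(k-2)}{(k-2)^2+\sigma}-\frac{8(k+2)}{(k+2)^2+\sigma}-\frac{(3k+17)(k+6)}{(k+6)^2+\sigma}.
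\end{align*}
For $c>k-2$ and $w\in\R$, the Cauchy--Schwarz inequality gives
\begin{align*}
    \frac1{c^2+\sigma}\leq\frac{w^2}{(k-2)^2+\sigma}+\frac{(1-w)^2}{c^2-(k-2)^2}.
\end{align*}
We apply this with $(c,w)=(k+2,\frac{k-2}{k+2})$ and $(c,w)=(k+6,\frac{k-2}{k+7})$. Using
\begin{align*}
    \frac{(3k+17)(k+6)}{(k+7)^2}=3-\frac7{k+7}+\frac4{(k+7)^2}\leq3-\frac6{k+7},
\end{align*}
we arrive at
\begin{align*}
    \Real W_k\geq\frac{k-2}{(k-2)^2+\sigma}\Big[3-(k-2)\Big(\frac8{k+2}-\frac6{k+7}\Big)\Big]-\frac1{k+2}\Big[\frac{16}k+\frac{81}{16}\Big(3-\frac6{k+7}\Big)\Big].
\end{align*}
The two brackets equal
\begin{align*}
    \frac{k^2-13k+130}{(k+2)(k+7)}\qquad\text{and}\qquad16-\frac{13k^2+321k-1792}{16k(k+7)}.
\end{align*}
The first is positive, and the second is less than $16$ for $k\geq5$.
\end{proof}

It remains to start the induction.

\begin{lem}\label{start}
Let $\lambda\in\Hb$. If $\ell\geq3$, then $\Real R_\ell(\lambda)>\Rt_\ell$. If $\ell=2$, then $\Real R_4(\lambda)>\Rt_4$.
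\end{lem}
\begin{proof}
For $\ell\geq3$ we have $\Real E_\ell\geq\frac{7\ell+16}3-\frac85-3>\ell+4$ and $\Real G_\ell>3$, which gives the claim.

Let $\ell=2$. On $\Hb\setminus\{0\}$ we have $\Real E_2\geq\frac{41}8$ and $\Real G_2\geq\frac{15}4$. So $1/F_2$ is bounded on $\Hb$, and the same is true of
\begin{align*}
    R_4-b\lambda=F_4-b\lambda-\frac{2B(9+3\eta)}{F_2}.
\end{align*}
By Lemma \ref{min principle} and continuity, it suffices to bound $\Real R_4-\Rt_4$ from below by a positive constant for imaginary $\lambda\neq0$. Put $\sigma=|\lambda|^2$ and
\begin{align*}
    e(\sigma):=\Real E_2=10-\frac{32}{16+\sigma}-\frac{184}{64+\sigma}\in\Big[\frac{41}8,10\Big].
\end{align*}
Then
\begin{align*}
    \Real\frac{2B(9+3\eta)}{F_2}\leq\frac{2B(9+3\eta)}{e(\sigma)+\frac{15}4\eta}\leq\frac{18B}{e(\sigma)}\leq\frac{24}{e(\sigma)}+4\eta.
\end{align*}
Since $\Rt_4=8+\frac{24}{11}\eta$ and $\Real G_4\geq\frac{32}5>4+\frac{24}{11}$, we get
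\begin{align*}
    \Real R_4-\Rt_4\geq\frac{20}3+\frac{18}{4+\sigma}-\psi(\sigma),\qquad \psi(\sigma):=\frac{48}{36+\sigma}+\frac{290}{100+\sigma}+\frac{24}{e(\sigma)}.
\end{align*}
The function $e$ is positive, increasing, and concave, so $\psi$ is decreasing and convex. Using $e(22)>7$, we find
\begin{align*}
    \psi(0)=\frac43+\frac{29}{10}+\frac{192}{41}<9,\qquad \psi(22)<\frac{24}{29}+\frac{145}{61}+\frac{24}7<\frac{20}3.
\end{align*}
This settles $\sigma\geq22$. On the compact interval $[0,22]$, convexity and $(22-\sigma)(4+\sigma)\leq169$ yield
\begin{equation*}
    \psi(\sigma)<\frac{20}3+\frac7{66}(22-\sigma)\leq\frac{20}3+\frac{18}{4+\sigma}.\qedhere
\end{equation*}
\end{proof}

Combining Lemmas \ref{dichotomy}--\ref{start}, we obtain the first part of the classification.

\begin{prop}\label{l2}
There are no eigenvalues of degree $\ell\geq2$ in $\Hb$.
\end{prop}

\subsection{Herglotz property}
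In this subsection $\ell\in\{0,1\}$, so that $\ell$ is the parity of $k$. Rational Herglotz functions are recalled in Appendix \ref{app herglotz}. For $k\geq2$, the function $F_k$ fails to be Herglotz because of its pole at $2-k$. The recurrence repairs this defect.

\begin{lem}\label{herglotz}
For $k\leq7$, the function $R_k$ is Herglotz.
\end{lem}
\begin{proof}
For $k=0,1$ this is visible in \eqref{F}. Let $2\leq k\leq7$ and assume that $R_{k-2}$ is Herglotz. By \eqref{R rec} and \eqref{F}, so is $R_k-\frac{3(k-1)}{\lambda+k-2}$. Hence we only need to show that the residue of $R_k$ at $\lambda=2-k$ is negative. This residue is $\frac38r_k(2-k)$. At $\lambda=2-k$ we have $\zeta_{k-j}=4-j$, and \eqref{r rec} becomes
\begin{align*}
    r_{k-6}&=-4(k+6b+2),& r_{k-4}&=-24B+\frac{24B\alpha_{k-4}}{r_{k-6}},\\
    r_{k-2}&=4(k-4b-6)+\frac{24B\alpha_{k-2}}{r_{k-4}},& r_k&=8(k-1)+\frac{16B\alpha_k}{r_{k-2}}.
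\end{align*}
Here one starts with $r_\ell$, for which the fraction is omitted. The numbers $\alpha_2,\alpha_3,\dots,\alpha_7$ are
\begin{align*}
    2(3b+4),\quad6(b+2),\quad12(b+2),\quad4(3b+8),\quad6(3b+8),\quad6(3b+10).
\end{align*}
This gives the following values at $\lambda=2-k$.
\begin{align*}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
k&r_{k-6}&r_{k-4}&r_{k-2}&r_k\\\hline
2&&&-16B&-6b\\
3&&&-4(4b+3)&-\frac{8b(3b+1)}{4b+3}\\
4&&-24B&-2(11b+8)&-\frac{24b(4b+1)}{11b+8}\\
5&&-24B&-2(11b+8)&-\frac{96b^2}{11b+8}\\
6&-8(3b+4)&-30B&-\frac{32}5(4b+3)&-\frac{5b(9b+1)}{4b+3}\\
7&-12(2b+3)&-\frac{12B(5b+8)}{2b+3}&-\frac{4(32b^2+77b+40)}{5b+8}&-\frac{120b^2(3b+5)}{32b^2+77b+40}
\end{array}
\end{align*}
All entries of the last column are negative.
\end{proof}

For larger $k$, the pole at $2-k$ is too far from $\Hb$ to matter.

\begin{lem}\label{F monotone}
Let $k\geq8$ and $\lambda\in\Hb$. Then $\Imag F_k(\lambda)>0$ if $\Imag\lambda>0$, and $F_k'(\lambda)>0$ if $\lambda$ is real.
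\end{lem}
\begin{proof}
The quantity
\begin{align*}
    D:=b-\frac{3(k-1)}{|\lambda+k-2|^2}+\frac{6B}{|\lambda+k+2|^2}+\frac{3(k+2b+5)}{|\lambda+k+6|^2}
\end{align*}
equals $\Imag F_k(\lambda)/\Imag\lambda$ in the first case and $F_k'(\lambda)$ in the second. For $\lambda\in\Hb$, the function $p\mapsto p/|\lambda+p|$ is nondecreasing on $(0,\infty)$ and at most $1$. Together with $b\geq\frac13$ this gives
\begin{align*}
    D\geq\frac13-\frac{(k-2)^2}{|\lambda+k-2|^2}\,c_k,\qquad c_k:=\frac{3(k-1)}{(k-2)^2}-\frac8{(k+2)^2}-\frac{3k+17}{(k+6)^2},
\end{align*}
and it suffices to check $c_k<\frac13$. We have $c_8=\frac7{12}-\frac2{25}-\frac{41}{196}<\frac3{10}$. For $k=9,10,11$ the first fraction in $c_k$ is less than $\frac12$ and the last one exceeds $\frac16$. For $k\geq12$ the first fraction is at most $\frac{33}{100}$.
\end{proof}

It follows that every $R_k$ has the following properties.
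\begin{enumerate}
    \item[(a)] If $\lambda\in\Hb$ and $\Imag\lambda>0$, then $R_k(\lambda)$ is finite and $\Imag R_k(\lambda)>0$.
    \item[(b)] Each $\lambda\geq0$ is either a regular point with $R_k'(\lambda)>0$ or a simple pole with negative residue.
\end{enumerate}
Indeed, they hold for $k\leq7$ by Lemma \ref{herglotz}. They are preserved under $R\mapsto-B\alpha_k/R$ and, for $k\geq8$, under the addition of $F_k$. Note also that $R_k(\lambda)\to+\infty$ as $\lambda\to+\infty$.

\begin{prop}\label{real simple}
Let $\lambda\in\Hb$ be an eigenvalue of degree $\ell\in\{0,1\}$ with $(\ell,\lambda)\neq(1,1)$. Then $\lambda$ is real and simple.
\end{prop}
\begin{proof}
By Lemma \ref{dichotomy}, $R_k(\lambda)/k\to1$. If $\lambda$ is not real, we may assume $\Imag\lambda>0$ after conjugation. Then for $k\geq8$,
\begin{align*}
    \Imag R_k(\lambda)\geq\frac{B\alpha_k}{|R_{k-2}(\lambda)|^2}\Imag R_{k-2}(\lambda)>0,
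\end{align*}
and \eqref{growth} contradicts $R_k(\lambda)=O(k)$. So $\lambda$ is real. For large $k$ we similarly have $R_k'\geq B\alpha_kR_{k-2}^{-2}R_{k-2}'>0$ at $\lambda$. Hence
\begin{align*}
    \frac{R_k'}{R_k}=\frac{a_{k+2}'}{a_{k+2}}-\frac{a_k'}{a_k}-\frac{\mu'(\zeta_k)}{\mu(\zeta_k)}
\end{align*}
grows exponentially at $\lambda$. Since $|a_k(\lambda)|^{1/k}\to1$, this forces $\limsup_k|a_k'(\lambda)|^{1/k}>1$. The $a_k'(\lambda)$ are the Taylor coefficients of $\pd_\lambda g_\lambda$, so $\lambda$ is simple.
\end{proof}

\subsection{\texorpdfstring{$\ell=1$}{l = 1}}
Here the boost mode serves as the quasi-solution.

\begin{prop}\label{l1}
The eigenvalues of degree $1$ in $\Hb$ are $0$ and $1$, and both are simple.
\end{prop}
\begin{proof}
The space translations and the boosts correspond to
\begin{align*}
    g_1(y)=1,\qquad g_0(y)=\Big(1-\frac{2B}{b+2}\,y\Big)(1-y)^{-\frac12},
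\end{align*}
so $0$ and $1$ are eigenvalues. The Taylor coefficients of $(1-y)^{-1/2}$ are positive and decreasing, and $2B>b+2$. Thus $a_k(0)<0$ for $k\geq3$. Since $\mu(3)<0$ and $\mu(\zeta)>0$ for $\zeta>4$, we get $0<R_k(0)<\infty$ for all $k\geq1$. For odd $k$, the function $F_k$ has no pole in $[0,\infty)$. By (b) and induction, every $R_k$ is finite, positive, and increasing on $[0,\infty)$.

Let $\lambda>0$. By Lemmas \ref{dichotomy} and \ref{F monotone}, we may apply Lemma \ref{quasi} with $k_0=7$ and $\Rt_k=R_k(0)$. Therefore $R_k(\lambda)/k$ does not tend to $1$. In view of Lemma \ref{dichotomy} and Proposition \ref{real simple}, only the simplicity of $\lambda=1$ remains to be shown.

The polynomial $\alpha_3a_3=\beta_1=(\lambda-1)(b(\lambda+9)+6)$ has a simple zero at $1$. For $k\geq3$ the number $r_k(1)$ is finite and positive. So each $a_k$ with $k\geq3$ has a simple zero at $1$, and $\alpha_{k+2}a_{k+2}'(1)=r_k(1)a_k'(1)$. Moreover, the numbers $a_k'(1)$ solve \eqref{a rec} for $k\geq5$. By Theorem \ref{poincare} their ratios tend to $1$ or to $B$, and the first option was just excluded. Hence the series of $\pd_\lambda g_\lambda$ at $\lambda=1$ has radius of convergence $1/B$.
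\end{proof}

\subsection{\texorpdfstring{$\ell=0$}{l = 0}}
In the radial case we have $\alpha_k=k(k+d-2)$ and we take $\Rt_k=k+d$. For real $\lambda$, condition \eqref{quasi ineq} then reads
\begin{align}\label{radial ineq}
    F_k(\lambda)\geq b(k+3)+2k+4.
\end{align}

\begin{lem}\label{radial bounds}
Let $\ell=0$.
\begin{enumerate}
    \item[(i)] Inequality \eqref{radial ineq} holds for all $k\geq10$ and $\lambda\geq0$.
    \item[(ii)] We have $0<R_k(0)<\infty$ for all $k\geq4$, and $0$ is not an eigenvalue of degree $0$.
    \item[(iii)] We have $R_k(\lambda)>0$ for all $k\geq0$ and $\lambda\geq2+4/b$.
\end{enumerate}
\end{lem}
\begin{proof}
For $k\geq4$ we have $\frac3{k-2}+\frac3{k+6}\geq\frac6{k+2}$, and so \eqref{F} gives
\begin{align*}
    F_k(0)\geq b\Big(k+4-\frac6{k+2}-\frac6{k+6}\Big)+2k+4.
\end{align*}
Together with Lemma \ref{F monotone} this proves (i). By the proof of Lemma \ref{herglotz}, $R_2$ has a pole at $0$. Hence
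\begin{align*}
    R_4(0)&=F_4(0)\geq\tfrac{32}5b+12>\tfrac32(d+4),\\
    R_6(0)&>\tfrac{35}4b+16-4B>\tfrac65(d+6),\\
    R_8(0)&>10b+20-\tfrac{20}3B>d+8,
\end{align*}
and (ii) follows from (i) and Lemmas \ref{quasi} and \ref{dichotomy}.

Now let $\lambda\geq2+4/b$, so that $b(\lambda+1)\geq3b+4$. By \eqref{F}, the difference of the two sides of \eqref{radial ineq} is at least
\begin{align*}
    3b+4-\tfrac34b-\tfrac32B-\tfrac18(6b+15)&=\tfrac58&&\text{if }k=0,\\
    3b+4-B-\tfrac35b-3&=\tfrac75b&&\text{if }k\geq2.
\end{align*}
Thus Lemma \ref{quasi} applies with $k_0=0$ and yields (iii).
\end{proof}

\begin{prop}\label{l0}
There are exactly two eigenvalues of degree $0$ in $\Hb$, namely $1$ and some $\lambda_*\in(2,2+4/b]$. Both are simple, and all Taylor coefficients of $g_{\lambda_*}$ are positive.
\end{prop}
\begin{proof}
By Proposition \ref{real simple} and Lemma \ref{radial bounds}(ii), all eigenvalues in $\Hb$ are positive and simple. Time translation shows that $1$ is one of them.

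We first locate the zeros and poles of $R_k$ on $[0,\infty)$, using (b). The function $R_0=F_0$ vanishes at $0$ and has its only pole at $2$. So it has exactly one further zero $z_0$, and $z_0>2$. The poles of $R_2$ are $0$ and $z_0$. Hence $R_2$ has exactly two zeros, one between the poles and one to their right. For $k\geq4$ the poles of $R_k$ are the zeros of $R_{k-2}$, and $R_k(0)>0$. By induction, $R_k$ has exactly two poles and two zeros, again with one zero between the poles and one to their right. In particular, the largest zero $z_k$ of $R_k$ increases with $k$. By Lemma \ref{radial bounds}(iii),
\begin{align*}
    \lambda_*:=\lim_{k\to\infty}z_k\in(2,2+4/b].
\end{align*}

Suppose that $\lambda_*$ is not an eigenvalue. By Lemma \ref{dichotomy} there is a $k_0\geq8$ with $k_0+d<R_{k_0}(\lambda_*)<\infty$, and this persists on a real neighborhood of $\lambda_*$. By Lemmas \ref{quasi} and \ref{radial bounds}(i), no $R_k$ with $k\geq k_0$ vanishes in this neighborhood. This contradicts $z_k\to\lambda_*$. So $\lambda_*$ is an eigenvalue. Since $\lambda_*>z_k>2$, all $R_k$ and $\mu(\zeta_k)$ are positive at $\lambda_*$, and so are all $a_k$.

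Finally, let $\lambda''$ be an eigenvalue and let $\lambda'\in[0,\lambda'')$ be either $0$ or an eigenvalue. Choose $k_0\geq8$ such that $R_k(\lambda')$ and $R_k(\lambda'')$ are finite and positive for all $k\geq k_0$. We claim that $R_{k_0}$ has a pole in $(\lambda',\lambda'')$. If not, then $R_{k_0}$ is positive and increasing on $[\lambda',\lambda'']$, so $R_{k_0+2}$ has no pole there either. Inductively, $R_k(\lambda')<R_k(\lambda'')$ for all $k\geq k_0$. If $\lambda'=0$, this is incompatible with $R_k(0)/k\to B$ and $R_k(\lambda'')/k\to1$. If $\lambda'$ is an eigenvalue, then Lemma \ref{quasi} applies at $\lambda''$ with $\Rt_k=R_k(\lambda')$, by Lemma \ref{F monotone}, and gives a contradiction again. This proves the claim. Three eigenvalues would thus force three poles of $R_k$ for large $k$, while there are only two.
\end{proof}

Theorem \ref{mode thm} follows from Lemma \ref{reduction} and Propositions \ref{l2}, \ref{l1}, and \ref{l0}. The function $f_*$ is given by \eqref{ansatz} with $Y=1$ and $g=g_{\lambda_*}$.

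\begin{rem}
There is no spectral gap that is uniform in $d$. To see this, let $\ell=2$ and $\Rt_k=k+d+2$. For real $\lambda\in[-\frac12,0)$, the difference of the two sides of \eqref{quasi ineq} is
\begin{align*}
    b\Big(\lambda+3-\frac6{\lambda+k+2}-\frac6{\lambda+k+6}\Big)+\frac{3(k-1)}{\lambda+k-2}+O(1),
\end{align*}
uniformly in $k$ and $b$. For large $b$ this is positive on $I:=[-5/b,0)$ if $k\geq4$, and at $\lambda=-5/b$ if $k=2$. So the set of $\lambda\in I$ at which all $R_k$ are positive contains $-5/b$. It is closed in $I$, because $R_k\searrow0$ implies $R_{k+2}\to-\infty$. It is not all of $I$, because $R_2\to-\infty$ as $\lambda\nearrow0$. If $I$ contained no eigenvalue, the set would also be open in $I$, as in the proof of Proposition \ref{l0}. Hence for large $d$ there is an eigenvalue of degree $2$ in $[-\frac{15}{d-4},0)$.
\end{rem}

\section{Nonlinear stability}
\subsection{The stable manifold}
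Fix an integer $m>d/2$ and put
\begin{align*}
    \mc H:=H^m(\B^d)\times H^{m-1}(\B^d),\qquad \mc Y:=H^{m+2}(\B^d_2)\times H^{m+1}(\B^d_2).
\end{align*}
Functions are real-valued, except in spectral arguments. For $\mb v\in\mc Y$ we prescribe
\begin{align}\label{data}
    (u,\pd_tu)|_{t=0}=(u_*,\pd_tu_*)|_{t=0}+\mb v.
\end{align}
If $\mb v$ is small, Eq.~\eqref{nlw} has a solution $u_{\mb v}$ with these data on $\Omega:=(-\frac14,\frac14)\times\B^d_{3/2}$, see Lemma \ref{data map}. For $\theta=(T,X,\nu)\in\R^{2d+1}$ near $\theta_0:=(1,0,0)$ we set
\begin{align*}
    \Gamma_\theta(t,x):=(T,X)+L(\nu)(t-1,x),
\end{align*}
where $L(\nu)$ is the Lorentz boost with rapidity vector $\nu$. Then $u_*\circ\Gamma_\theta^{-1}$ is a solution that blows up at $(T,X)$, and $\Omega\cup\Gamma_\theta(\mc C_{1,0})=\Omega\cup\mc C_{T,X}$. The rescaled Cauchy data of a function $w$ on $\mc C_{1,0}$ are denoted by
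\begin{align*}
    [w](\tau)(\xi):=\big(e^{-\tau}w,\ e^{-2\tau}\pd_tw\big)(1-e^{-\tau},e^{-\tau}\xi).
\end{align*}
Note that $[u_*]$ does not depend on $\tau$.

\begin{thm}\label{nonlinear thm}
Let $d\geq5$. There are $\omega,\delta,C>0$, neighborhoods $\mc V$ of $0$ in $\mc Y$ and $\Theta$ of $\theta_0$ in $\R^{2d+1}$, and a $C^1$ submanifold $\mc M\subseteq\mc V$ of co-dimension one with $0\in\mc M$, such that for $\mb v\in\mc V$ the following are equivalent.
\begin{enumerate}
    \item[(i)] $\mb v\in\mc M$.
    \item[(ii)] For some $\theta=(T,X,\nu)\in\Theta$, the function $u_{\mb v}$ extends to a solution $u$ of Eq.~\eqref{nlw} on $\Omega\cup\mc C_{T,X}$ with $[u\circ\Gamma_\theta]\in C([0,\infty),\mc H)$ and
    \begin{align}\label{convergence}
        \|[u\circ\Gamma_\theta-u_*](\tau)\|_{\mc H}\leq\delta e^{-\omega\tau}\qquad\text{for all }\tau\geq0.
    \end{align}
\end{enumerate}
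In this case $\theta$ is unique, it is a $C^1$ function of $\mb v\in\mc M$, and \eqref{convergence} also holds with $C\|\mb v\|_{\mc Y}$ in place of $\delta$.
\end{thm}

By Sobolev embedding, \eqref{convergence} implies $(T-t)|u-u_*\circ\Gamma_\theta^{-1}|\lesssim(T-t)^\omega$ on $\mc C_{T,X}$. Thus data on $\mc M$ blow up at $(T,X)$ with a Lorentz transform of the profile $U$. The proof occupies the rest of this section.

\subsection{The linearized flow}
For $\mb f\in\mc H$ let $\mb S_0(\tau)\mb f:=[w](\tau)$, where $w$ is the free wave on $\mc C_{1,0}$ with data $\mb f$. By scaling invariance and finite speed of propagation, $\mb S_0$ is a strongly continuous semigroup on $\mc H$. The domain of its generator $\mb L_0$ contains the smooth functions, on which
\begin{align*}
    \mb L_0\mb f=\big(f_2-(\Lambda+1)f_1,\ \Delta f_1-(\Lambda+2)f_2\big).
\end{align*}
Let $\mb L\mb f:=\mb L_0\mb f+(0,3U^2f_1)$ and let $\mb S$ be the semigroup generated by $\mb L$. To a mode $f$ at $\lambda$ we associate the pair $(f,(\lambda+\Lambda+1)f)$. The pair associated with $f_*$ is called $\mb f_*$. It belongs to $\mc Y$, because $f_*$ is smooth on $\R^d$.

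\begin{prop}\label{linear}
The spectrum of $\mb L$ in $\Hb$ consists of the isolated eigenvalues $0$, $1$, and $\lambda_*$. The range of the corresponding Riesz projection $\mb P$ is spanned by $\mb f_*$ and the pairs associated with the symmetry modes. Moreover, $\|\mb S(\tau)(\mb I-\mb P)\|\lesssim e^{-\omega\tau}$ for some $\omega>0$.
\end{prop}
\begin{proof}
Consider the seminorm $|\mb f|^2:=\|\nabla^mf_1\|_{L^2(\B^d)}^2+\|\nabla^{m-1}f_2\|_{L^2(\B^d)}^2$. The energy inequality on the cone, applied to $\nabla^{m-1}w$, gives
\begin{align*}
    |\mb S_0(\tau)\mb f|\leq e^{(\frac d2-1-m)\tau}|\mb f|\leq e^{-\tau}|\mb f|.
\end{align*}
The null space of the seminorm is a finite-dimensional space of polynomials. If $\mb K$ is the orthogonal projection onto it, then $\|(\mb I-\mb K)\mb f\|_{\mc H}\lesssim|\mb f|$ by the Poincar\'e inequality. Hence $\|\mb S_0(\tau)-\mb K\mb S_0(\tau)\|\lesssim e^{-\tau}$. Since $\mb L-\mb L_0$ is compact, Theorem \ref{quasi compact} applies to $\mb L$. It remains to identify the finite-dimensional space $\rg\mb P$.

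All of this also holds with a larger integer $m'$ in place of $m$. On the resulting space $\mc H'$, the semigroup, the resolvent, and hence the Riesz projection are obtained by restriction. As $\mc H'$ is dense in $\mc H$ and $\mb P$ has finite rank, $\rg\mb P=\mb P\mc H'\subseteq\mc H'$. So $\rg\mb P$ consists of smooth functions. For those, $\mb L\mb f=\lambda\mb f$ means that $f_2=(\lambda+\Lambda+1)f_1$ and $\mc T(\lambda)f_1=0$. If in addition $(\mb L-\lambda)\mb g=\mb f$, then eliminating $g_2$ gives $\mc T(\lambda)g_1+\mc T'(\lambda)f_1=0$. Thus Theorem \ref{mode thm} determines the eigenvectors and excludes Jordan chains.
\end{proof}

\subsection{Decaying solutions}
For $\Phi=[u-u_*]$, Eq.~\eqref{nlw} on $\mc C_{1,0}$ takes the Duhamel form
\begin{align}\label{duhamel}
    \Phi(\tau)=\mb S(\tau)\mb f+\int_0^\tau\mb S(\tau-\tau')\mb N(\Phi(\tau'))\,d\tau',\qquad \mb N(\mb g):=(0,3Ug_1^2+g_1^3),
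\end{align}
where $\mb f=\Phi(0)$. Let $\mc X$ be the space of all $\Phi\in C([0,\infty),\mc H)$ for which the norm $\|\Phi\|_{\mc X}:=\sup_\tau e^{\omega\tau}\|\Phi(\tau)\|_{\mc H}$ is finite.

\begin{lem}\label{perron}
There are $\delta>0$, a neighborhood $\mc U$ of $0$ in $\mc H$, and a smooth map $\mb Z:\mc U\to\rg\mb P$ with $\mb Z(0)=0$ and $D\mb Z(0)=\mb P$ such that the following holds for $\mb f\in\mc U$. Eq.~\eqref{duhamel} has a solution with $\|\Phi\|_{\mc X}\leq\delta$ if and only if $\mb Z(\mb f)=0$, and then $\|\Phi\|_{\mc X}\lesssim\|\mb f\|_{\mc H}$.
\end{lem}
\begin{proof}
On $\rg\mb P$, the semigroup extends to a group that is bounded for $\tau\leq0$. For $\mb g\in\ker\mb P$ consider the Lyapunov--Perron equation
\begin{align}\label{LP}
    \Phi(\tau)=\mb S(\tau)\mb g+\int_0^\tau\mb S(\tau-\tau')(\mb I-\mb P)\mb N(\Phi(\tau'))\,d\tau'-\int_\tau^\infty\mb S(\tau-\tau')\mb P\mb N(\Phi(\tau'))\,d\tau'.
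\end{align}
Since $H^m(\B^d)$ is an algebra, Proposition \ref{linear} shows that the integrals define the sum of a bounded quadratic and a bounded cubic map on $\mc X$. By the implicit function theorem, there is a $\delta>0$ such that \eqref{LP} has exactly one solution $\Phi_{\mb g}$ with $\|\Phi_{\mb g}\|_{\mc X}\leq\delta$ for every small $\mb g$. It depends smoothly on $\mb g$, and we have $\|\Phi_{\mb g}\|_{\mc X}\lesssim\|\mb g\|_{\mc H}$ and $\|\mb P\Phi_{\mb g}(0)\|_{\mc H}\lesssim\|\mb g\|_{\mc H}^2$.

The function $\Phi_{\mb g}$ solves \eqref{duhamel} with $\mb f=\mb g+\mb P\Phi_{\mb g}(0)$. Conversely, let $\Phi\in\mc X$ solve \eqref{duhamel}. Applying $\mb S(-\tau)\mb P$ and letting $\tau\to\infty$, we see that $\Phi$ solves \eqref{LP} with $\mb g=(\mb I-\mb P)\mb f$. So we can take $\mb Z(\mb f):=\mb P\mb f-\mb P\Phi_{(\mb I-\mb P)\mb f}(0)$.
\end{proof}

\subsection{Variation of the symmetry parameters}
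We apply the symmetries to the local solution, so that only the linearization at $u_*$ itself is needed.

\begin{lem}\label{data map}
For small $\mb v\in\mc Y$, the solution $u_{\mb v}$ exists on $\Omega$. The map
\begin{align*}
    \mb D(\mb v,\theta):=[u_{\mb v}\circ\Gamma_\theta-u_*](0)
\end{align*}
is $C^1$ from a neighborhood of $(0,\theta_0)$ to $\mc H$, and $\mb D(\mb v,\theta_0)=\mb v|_{\B^d}$. The $2d+1$ partial derivatives $\pd_\theta\mb D(0,\theta_0)$ are nonzero multiples of the pairs associated with the symmetry modes.
\end{lem}
\begin{proof}
Extend $\mb v$ to $\R^d$ by a bounded linear operator. The difference $w=u-u_*$ has to solve $(\pd_t^2-\Delta_x-3u_*^2)w=3u_*w^2+w^3$, and all derivatives of $u_*$ are bounded for $|t|\leq\frac14$. Energy estimates and the implicit function theorem give a solution with $(w,\pd_tw)\in C([-\frac14,\frac14],H^{m+2}(\R^d)\times H^{m+1}(\R^d))$ that depends smoothly on small $\mb v$. Its restriction to $\Omega$ is independent of the extension. Using the equation to express higher time derivatives, we see that $\mb v\mapsto u_{\mb v}$ is smooth with values in the spacetime Sobolev space $H^{m+2}(\Omega)$.

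Let $\Omega':=(-\frac18,\frac18)\times\B^d_{5/4}$. For $\theta$ near $\theta_0$, the map $(u,\theta)\mapsto u\circ\Gamma_\theta$ is $C^1$ from $H^{m+2}(\Omega)\times\R^{2d+1}$ to $H^{m+1}(\Omega')$. Indeed, its derivative in $u$ is Lipschitz in $\theta$ in the operator norm, and its derivative in $\theta$ is continuous because affine maps act strongly continuously on $H^{m+1}$. Taking Cauchy data at $t=0$ is a bounded map from $H^{m+1}(\Omega')$ to $\mc H$, so $\mb D$ is $C^1$. Finally, the derivatives of $u_*\circ\Gamma_\theta$ at $\theta_0$ are $\pd_tu_*$, $\pd_{x_j}u_*$, and $(x_j\pd_t+(t-1)\pd_{x_j})u_*$. Up to nonzero factors, these are the symmetry modes in physical variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear thm}]
We restrict $(\mb v,\theta)$ to a neighborhood of $(0,\theta_0)$ that $\mb D$ maps into $\mc U$. Then the condition in (ii) holds for a given $\theta$ if and only if
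\begin{align}\label{final eq}
    \mb Z(\mb D(\mb v,\theta))=0.
\end{align}
Necessity follows from Lemma \ref{perron}, as $u\circ\Gamma_\theta$ solves Eq.~\eqref{nlw}. Conversely, \eqref{final eq} provides a solution on $\mc C_{1,0}$ that has the required decay and the same data as $u_{\mb v}\circ\Gamma_\theta$. Both solutions are locally bounded, so the energy inequality on backward cones shows that they agree on $\mc C_{1,0}\cap\Gamma_\theta^{-1}(\Omega)$. Composition with $\Gamma_\theta^{-1}$ gives the extension of $u_{\mb v}$.

Choose a closed complement $\mc Y_0$ of $\R\mb f_*$ in $\mc Y$ and write $\mb v=\mb w+c\,\mb f_*$ with $\mb w\in\mc Y_0$. By Proposition \ref{linear} and Lemma \ref{data map}, the derivative of the left-hand side of \eqref{final eq} with respect to $(c,\theta)$ at $(\mb w,c,\theta)=(0,0,\theta_0)$ is an isomorphism from $\R^{2d+2}$ onto $\rg\mb P$. By the implicit function theorem, the solutions of \eqref{final eq} in a suitable product neighborhood $\mc V_0\times J\times\Theta$ form the graph of a $C^1$ map $\mb w\mapsto(c(\mb w),\theta(\mb w))$ on $\mc V_0$. We set
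\begin{align*}
    \mc V:=\mc V_0+J\mb f_*,\qquad \mc M:=\{\mb w+c(\mb w)\mb f_*:\mb w\in\mc V_0\}.
\end{align*}
After shrinking $\mc V_0$, we have $\|\mb D(\mb v,\theta(\mb w))\|_{\mc H}\lesssim\|\mb v\|_{\mc Y}$ on $\mc M$, and the last assertion follows from Lemma \ref{perron}.
\end{proof}

\appendix
\section{Preliminary results}
\subsection{Poincar\'e's theorem}
We need the second order case, see \cite[Chapter 8]{Ela05}.
\begin{thm}\label{poincare}
Let $x_{n+2}+p_nx_{n+1}+q_nx_n=0$, where the complex coefficients satisfy $p_n\to p$ and $q_n\to q$. Assume that the roots of $z^2+pz+q$ have different moduli. Unless $x_n$ vanishes for all large $n$, the ratio $x_{n+1}/x_n$ is defined for large $n$ and converges to one of the roots.
\end{thm}

\subsection{A minimum principle}
\begin{lem}\label{min principle}
Let $F$ be a rational function that is bounded on $\Hb$. If $\Real F\geq c$ on the imaginary axis, then $\Real F\geq c$ on $\Hb$.
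\end{lem}
\begin{proof}
The function $z\mapsto\Real F(\frac{1+z}{1-z})$ is harmonic in the unit disc and continuous on its closure.
\end{proof}

\subsection{Rational Herglotz functions}\label{app herglotz}
A rational function with real coefficients is called \emph{Herglotz} if it maps the open upper half-plane into itself. This class is closed under sums, under multiplication by positive numbers, and under $R\mapsto-1/R$. Its elements are precisely the nonconstant functions
\begin{align*}
    R(\lambda)=c\lambda+c_0-\sum_{j=1}^n\frac{c_j}{\lambda-\lambda_j},\qquad c\geq0,\quad c_1,\dots,c_n>0,\quad c_0,\lambda_1,\dots,\lambda_n\in\R.
\end{align*}
Sufficiency follows by taking imaginary parts. Necessity follows by inspecting the argument of $R$ near each pole and near infinity.

\subsection{Quasi-compact semigroups}
The following is contained in \cite[Section V.3]{EngNag00}.
\begin{thm}\label{quasi compact}
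Let $\mb L_0$ generate a strongly continuous semigroup $\mb S_0$ on a Banach space, and assume that the distance of $\mb S_0(\tau)$ to the compact operators tends to $0$ as $\tau\to\infty$. Let $\mb L$ be the sum of $\mb L_0$ and a compact operator, and let $\mb S$ be its semigroup. Then the spectrum of $\mb L$ in $\Hb$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. If $\mb P$ is the sum of their Riesz projections, then $\|\mb S(\tau)(\mb I-\mb P)\|\lesssim e^{-\omega\tau}$ for some $\omega>0$.
\end{thm}

\end{document}
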